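\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{Diffractive crossover in the spectral form factor of barrier billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral form factor $K(\tau)$ of the symmetric barrier billiard is derived for small $\tau$ from the exact eigenvalues, without the diagonal approximation and without random phases. For every barrier length and every Diophantine aspect ratio, the smoothed form factor near the $N$th level is proved to become a function of $N\tau^3$, as long as this variable stays bounded. The function starts at the semi-Poisson value $1/2$ and falls below it as $1/2-c\sqrt{N\tau^3}$. The constant $c$ is calculated. It is twice as large for a barrier of half the height of the billiard as for an irrational fraction of the height. Hence the periodic-orbit value is exact for $\tau\ll N^{-1/3}$ and fails on the scale $\tau\sim N^{-1/3}$.
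\end{abstract}
\maketitle

\section{Introduction}

The energy levels of pseudointegrable polygons~\cite{RB81} follow neither the Poisson statistics of integrable systems nor the random-matrix statistics of chaotic ones. Numerically they are close to the semi-Poisson (SP) statistics~\cite{BGS99}. The main analytical evidence comes from the spectral form factor $K(\tau)$, where $\tau$ is the time in units of the Heisenberg time. As $\tau\to0$ it tends to $1$, $0$ and $1/2$ for the three statistics, respectively.

For the symmetric barrier billiard, Wiersig obtained $K(0)=1/2$ when the barrier has half the height of the billiard~\cite{W02}. Giraud extended this to every barrier length~\cite{G02} and treated barriers off the symmetry line~\cite{G05}. Bogomolny reduced the quantization to a unitary matrix, replaced its phases by random variables, and found $1/2$ again~\cite{B22a,B22b}. All these calculations use the diagonal approximation~\cite{Berry85}. The computed spectra are less clear. Near the $400\,000$th level the number variance gave $0.34$~\cite{W02}. At higher energies it shows two regimes, which extrapolate to $0.39$ and $0.50$~\cite{GW03}.

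The obstacle to a controlled calculation is diffraction at the tip of the barrier. Orbits on the boundary of a periodic-orbit family are diffracted many times in the forward direction~\cite{BPS00}. Bogomolny, Giraud and Schmit~\cite{BGS01} noticed that these orbits add a term of order $k^2\tau^3$ to the diagonal form factor, where $k$ is the wave number. They conjectured that all such terms sum up to $K(\tau)=f_1(k^\alpha\tau)+f_2(\tau)$, with some $\alpha>0$ and a function $f_1$ that vanishes at infinity. Rigorous trace formulas with diffraction have been derived for orbits of fixed length~\cite{H05,FHH18}, whereas the form factor involves lengths that grow with $k$.

In this paper we control all diffractive and off-diagonal terms for orbit lengths up to any constant multiple of $k^{1/3}$. This length is familiar from the theory of superscars~\cite{BS04}. For an individual billiard, and in a smoothed sense specified below, we prove that the form factor near the $N$th level satisfies
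\[
K(\tau)\simeq F(N\tau^3),\qquad F(X)=\tfrac12-c\sqrt X+\dots\quad(X\to0),
\]
with $c>0$. This establishes the value $1/2$ for the true eigenvalues and determines the scale on which it breaks down. It also proves the conjectured scaling, with $\alpha=2/3$, and shows that the leading diffractive term has order $k\tau^{3/2}$ rather than $k^2\tau^3$. The behavior of $F$ at infinity is not determined here.

Section~\ref{sec:bil} unfolds the billiard into a torus with two flux lines. An exact trace formula is derived in Sec.~\ref{sec:trace} and applied to the form factor in Sec.~\ref{sec:ff}. The function $F$ is constructed and expanded in Sec.~\ref{sec:scal}. We conclude in Sec.~\ref{sec:conc}.

\section{Barrier billiards}
\label{sec:bil}

Consider a rectangle of width $2a$ and height $b$ with a barrier of length $l=hb$, $0<h<1$, standing on its symmetry line. We discard the odd states, which belong to an integrable rectangle. The even states are the eigenfunctions of $-\Delta$ in $(0,a)\times(0,b)$ with the Neumann condition on the segment $x=a$, $l<y<b$, and the Dirichlet condition elsewhere. We write $E_j=k_j^2$ for their energies and put $A=ab$. The levels lie between those of the rectangles with $h=0$ and $h=1$. The number of $k_j$ below $k$ is therefore $N+O(k)$, where $N=Ak^2/(4\pi)$.

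Let $q$ be the denominator of $h$, with $q=\infty$ if $h$ is irrational. Our only assumption on the shape is that
\begin{equation}\label{eq:dio}
\operatorname{dist}(j\,a^2/b^2,\mathbb Z)\ge Cj^{-g},\qquad j=1,2,\dots,
\end{equation}
for some $C,g>0$. Almost every aspect ratio satisfies this. So does the value $a/b=\pi^2/18$ of Ref.~\cite{W02}, by Mahler's transcendence measure for $\pi$~\cite{M53}.

Four copies of the rectangle form the torus $\mathbb R^2/\Lambda$ with $\Lambda=2a\mathbb Z\times2b\mathbb Z$. Cut the torus along $x=a$, $l\le y\le 2b-l$, and let wave functions change sign across the cut. The two ends of the cut are then Aharonov--Bohm flux lines of strength $1/2$. With $\bp=-i\nabla$ and a Bloch vector $\theta$, let $H_\theta=(\bp+\theta)^2$ be defined by its quadratic form on such functions with square-integrable gradient.

The reflections $R_x\colon x\to-x$ and $R_y\colon y\to-y$ commute with $H_0$. A function that is odd under both vanishes on the Dirichlet part of the boundary and is unconstrained on the cut. Hence
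\begin{equation}\label{eq:sym}
\sum_jf(E_j)=\tfrac14\Tr\left[(1-R_x)(1-R_y)f(H_0)\right].
\end{equation}

Closed paths on the torus are classified by their displacement $\gamma\in\Lambda$. Each carries a sign, which is the parity of its crossings of the cut. The Feynman--Kac formula gives
\begin{equation}\label{eq:heat}
\Theta(s,\theta)\equiv\Tr e^{-sH_\theta}=\frac{A}{\pi s}\sum_\gamma e^{i\theta\cdot\gamma}e^{-|\gamma|^2/4s}M_\gamma(s).
\end{equation}
Here $M_\gamma(s)\in[-1,1]$ is the mean sign of a Brownian bridge with displacement $\gamma$ and duration $s$, averaged over its starting point. The limit $M_\gamma(0)$ is the mean sign of the straight periodic orbits. Both are unchanged when a component of $\gamma$ is reversed. In the same way we expand the wave trace, as a distribution in $t$:
\begin{equation}
\Tr\frac{\sin(t\sqrt{H_\theta})}{\sqrt{H_\theta}}=\sum_\gamma e^{i\theta\cdot\gamma}V_\gamma(t).
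\end{equation}

Below, $f\lesssim f'$ means $|f|\le Cf'$. The constant may depend on the billiard and on weights and exponents that are held fixed.

\section{The trace formula}
\label{sec:trace}

\subsection{The commutator with the momentum}

Without the flux lines, $G=(H_\theta-k^2)^{-1}$ would commute with $\bp$. We measure diffraction by
\begin{equation}
Q(k,\theta)=\sum_{i=1}^2\Tr\left([p_i,G]^2\right).
\end{equation}
To bound it we make the Bloch vector complex, as in Ref.~\cite{CT73}. Let $k=k_1+i\eta$ and $\zeta=\im\theta$, with $\eta>|\zeta|$. Put $\delta^2=\eta^2-|\zeta|^2$ and $\mathbf c=\re\theta-k_1\zeta/\eta$. Completing a square gives
\begin{equation}
\re\left[(\eta+ik_1)\langle\phi,(H_\theta-k^2)\phi\rangle\right]=\eta\|(\bp+\mathbf c)\phi\|^2+\frac{\delta^2|k|^2}{\eta}\|\phi\|^2 .
\end{equation}
By the Lax--Milgram theorem $G$ exists, and it is analytic in $(k,\theta)$. For $\phi=Gf$ the left-hand side is at most $|k|\,\|\phi\|\,\|f\|$, so that
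\begin{equation}\label{eq:G}
\|G\|\le\frac{\eta}{\delta^2|k|},\qquad\|(p_i+c_i)G\|\le\frac1{2\delta}.
\end{equation}
The adjoint $G^\dagger$ belongs to $(-\bar k,\bar\theta)$, which has the same $\mathbf c$. Thus $\|[p_i,G]\|\le1/\delta$.

The commutator has rank at most four. To see this, let $f$ be smooth and vanish near the flux lines. Then $\phi=p_iGf-Gp_if$ is square integrable and solves the homogeneous equation away from them. Near each flux line we remove $\theta$ by a gauge factor and expand $\phi$ in Bessel functions of half-integer order. In polar coordinates, square integrability allows only the two singular terms $r^{-1/2}e^{\pm i\vartheta/2}$. If all four coefficients vanish, $\phi$ lies in the domain of $H_\theta$ and must be zero. This is the counterpart of the displacement structure of the scattering matrix in Ref.~\cite{B22a}. Rank and norm together give
\begin{equation}\label{eq:Q}
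|Q(k,\theta)|\le\frac{8}{(\im k)^2-|\im\theta|^2},\qquad\im k>|\im\theta|.
\end{equation}
All our estimates on long orbits rest on this inequality.

The function $Q$ is periodic in $\theta$, say $Q=\sum_\gamma e^{i\theta\cdot\gamma}Q_\gamma(k)$. Choosing $\zeta$ antiparallel to $\gamma$ with $|\zeta|=\max(0,\eta-1/|\gamma|)$, we find
\begin{equation}\label{eq:Qg}
Q_\gamma(k)\lesssim e^{-\eta|\gamma|}\left(|\gamma|/\eta+1/\eta^2\right).
\end{equation}
By the Paley--Wiener--Schwartz theorem, $Q_\gamma(k)=\int e^{ikt}\mu_\gamma(t)\,dt$ with a tempered distribution $\mu_\gamma$ supported in $t\ge|\gamma|$.

Let $f$ be a smooth bump on the scale $U$, supported within $O(U)$ of $t=|\gamma|$. Inserting the Fourier integral of $e^{t/U}f$ and using Eq.~(\ref{eq:Qg}) with $\eta=1/U$ gives
\begin{equation}\label{eq:bump}
\int f\mu_\gamma\,dt\lesssim U(|\gamma|+U).
\end{equation}
In particular, no part of $\mu_\gamma$ is concentrated at $t=|\gamma|$. We will mostly use the variable
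\begin{equation}
\rho=\sqrt{t^2-|\gamma|^2},\qquad \rho\,d\rho=t\,dt .
\end{equation}
A bump at $\rho\sim P$ has $U\sim P^2/(|\gamma|+P)$, so Eq.~(\ref{eq:bump}) becomes $\int f\mu_\gamma\,d\rho\lesssim P(|\gamma|+P)$. Integrals over $\rho$ that reach $\rho=0$ are defined by summing over dyadic $P$. These sums converge absolutely, which also justifies the exchanges of integrals in the next subsection.

\subsection{Periodic and diffractive contributions}

Let $\theta$ be real, let $\phi_j$ be the eigenfunctions of $H_\theta$ with energies $\epsilon_j$, and put $\bp_{jj'}=\langle\phi_j,(\bp+\theta)\phi_{j'}\rangle$. Second-order perturbation theory for the heat trace gives
\begin{equation}\label{eq:duh}
\Delta_\theta\Theta=-4s\Theta+4s\sum_{j,j'}|\bp_{jj'}|^2\int_0^se^{-s'\epsilon_j-(s-s')\epsilon_{j'}}\,ds'.
\end{equation}
With $d_{jj'}(s)=e^{-s\epsilon_j}-e^{-s\epsilon_{j'}}$, define
\begin{equation}
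\Gamma(s,\theta)=-\sum_{j,j'}|\bp_{jj'}|^2\int_0^sd_{jj'}(s')\,d_{jj'}(s-s')\,ds'.
\end{equation}
All terms have the same sign, and termwise integration shows that $\int_0^\infty e^{-\eta^2s}\Gamma\,ds=Q(i\eta,\theta)$. Since $\sum_{j'}|\bp_{jj'}|^2=\epsilon_j$, Eq.~(\ref{eq:duh}) can be written as
\begin{equation}
\Delta_\theta\Theta+4s\,\partial_s(s\Theta)=2s\Gamma .
\end{equation}
Inserting Eq.~(\ref{eq:heat}), we see that the Fourier coefficients of $\Gamma$ are $(2A/\pi)e^{-|\gamma|^2/4s}M_\gamma'(s)$. On the other hand, $e^{-\eta t}$ is the Laplace transform, at $\eta^2$, of the kernel
\[
\mathcal G_s(t)=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\,s^{3/2}} .
\]
Uniqueness of the Laplace transform therefore yields $(2A/\pi)M_\gamma'(s)=\int\mathcal G_s(\rho)\mu_\gamma\,d\rho$. We integrate over $s$ and obtain
\begin{equation}\label{eq:MI}
M_\gamma(s)=\frac1{\sqrt{\pi s}}\int_0^\infty e^{-\rho^2/4s}I_\gamma(\rho)\,d\rho,\qquad
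I_\gamma(\rho)=M_\gamma(0)+\frac{\pi}{2A}\int_0^\rho\mu_\gamma\,d\rho'.
\end{equation}

The heat trace is the integral of the wave trace against $\mathcal G_s(t)$ over $t>0$. These kernels span a dense set of odd Schwartz functions, so they determine the wave trace. Comparing Eqs.~(\ref{eq:heat}) and~(\ref{eq:MI}) gives the exact formula
\begin{equation}\label{eq:V}
V_\gamma(t)=\frac{2A}{\pi\rho}\,I_\gamma(\rho)\quad(t\ge|\gamma|),\qquad V_\gamma(t)=0\quad(0<t<|\gamma|).
\end{equation}
The constant $M_\gamma(0)$ in $I_\gamma$ is the periodic-orbit contribution. The rest is the sum of all diffractive orbits in the class $\gamma$. By the dyadic bounds on $\mu_\gamma$, the even distributions
\begin{equation}\label{eq:bdd}
z\mapsto\frac{I_\gamma(P|z|)-M_\gamma(0)}{P(|\gamma|+P)},\qquad\gamma\in\Lambda,\quad P>0,
\end{equation}
form a bounded set of tempered distributions.

\section{The spectral form factor}
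\label{sec:ff}

The form factor of a single spectrum has to be smoothed. Fix smooth functions $\psi$ and $\omega\ge0$ with compact support in $(1,2)$ and $\int|\psi|^2=\int\omega=1$. Put $\hat\psi(z)=\int\psi(v)e^{izv}dv$ and $\langle f\rangle=\int\omega(k/k_0)f(k)\,dk/k_0$. We study
\begin{equation}\label{eq:def}
\mathcal K(k_0,T)=\left\langle\frac{T}{Ak}\,|S(k)|^2\right\rangle,\qquad S(k)=\sum_j\hat\psi\big(T(k-k_j)\big).
\end{equation}
This is the form factor at $\tau=t/(Ak)$, averaged over $k$ and over orbit lengths $t=vT$ with the weight $|\psi(v)|^2$. It equals $1$ for a Poisson spectrum. The natural variable will be
\begin{equation}
X=N\tau^3=\frac{(vT)^3}{4\pi A^2k}.
\end{equation}
A bar denotes the average over $k$ and $v$, that is, $\overline{f}=\langle\int|\psi(v)|^2f\,dv\rangle$. We fix any $\varepsilon>0$ and $\lambda_1<\infty$ and let $k_0\to\infty$ in the range
\begin{equation}\label{eq:range}
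T\ge k_0^\varepsilon,\qquad\lambda\equiv T^3/k_0\le\lambda_1 .
\end{equation}

\subsection{Reflections}

Consider the function
\[
\Phi(E)=-\frac{2ik}{T}\int\psi(t/T)\,e^{ikt}\,\frac{\sin(t\sqrt E)}{\sqrt E}\,dt .
\]
Its value at $E_j$ is $(k/k_j)[\hat\psi(T(k-k_j))-\hat\psi(T(k+k_j))]$. A unit interval near $k$ contains $O(k)$ levels, so $S=\sum_j\Phi(E_j)+O(1)$. We now show that the three terms of Eq.~(\ref{eq:sym}) that contain a reflection $R$ are $O(\log k)$.

Let $p$ be a component of $\bp$ that is reversed by $R$. It generates a periodic group of translations, so its spectrum lies in a lattice. Let $\Pi_\pm$ project onto $\pm p\in[p_0,2p_0)$ and put $Y=\Pi_+G\Pi_-$. The operator $pY-Yp$ has rank at most four and norm at most $4p_0\|G\|$. As is usual for matrices with displacement structure~\cite{BT17}, this makes $Y$ small in trace norm:
\begin{equation}
Y=\int_0^\infty e^{-sp}(pY-Yp)e^{sp}\,ds,\qquad\|Y\|_1\le8\|G\|.
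\end{equation}
The Fourier integral of $e^v\psi(v)$ expresses $\Phi(H_0)$ as $k/T$ times a superposition of resolvents at $k+(z+i)/T$, with a Schwartz weight in $z$. By Eq.~(\ref{eq:G}),
\[
\Tr[R\Phi(H_0)\Pi_-]=\Tr[R\Pi_+\Phi(H_0)\Pi_-]=O(1),
\]
and likewise with the signs exchanged. There are $O(\log k)$ dyadic ranges with $0<|p|\le k^4$. The range $|p|>k^4$ contributes at most $k^{-4}\sum_j|\Phi(\epsilon_j)|\sqrt{\epsilon_j}=O(1)$.

It remains to treat the projection $\Pi_0$ onto $p=0$. For $p=p_y$ it averages over $y$ in the strip $|x|<a$. For $p=p_x$ it averages over $x$ in the strip $|y|<l$ and gives zero outside. In both cases $\Pi_0\phi_j$ solves the one-dimensional Helmholtz equation on an interval. If $\sqrt{\epsilon_j}$ is within a small fixed distance of a large number $k'$, then $\|\Pi_0\phi_j\|$ is bounded by a constant times the overlaps of $\phi_j$ with the two plane waves of wave number $\pm k'$ on the strip. By Bessel's inequality, the sum of $\|\Pi_0\phi_j\|^2$ over such a window is $O(1)$. Hence $\Tr[R\Phi(H_0)\Pi_0]=O(1)$.

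Altogether we have
\begin{equation}\label{eq:Ssum}
S(k)=-\frac{i}{2T}\sum_{|\gamma|\le2T}S_\gamma(k)+O(\log k),\qquad S_\gamma(k)=k\int\psi(t/T)e^{ikt}V_\gamma(t)\,dt .
\end{equation}
A part of $\sum_\gamma S_\gamma$ is negligible for $\mathcal K$ if its mean square is $o(k_0T)$. By Eq.~(\ref{eq:range}), $o(T^4)$ is enough.

\subsection{Diffractive orbits}

We split $S_\gamma$ according to Eq.~(\ref{eq:V}). The periodic-orbit part $S^{\rm po}_\gamma$ comes from $M_\gamma(0)$. It is a Fourier integral with a square-root singularity at the end point, and it is $O(\sqrt{k_0/T})$.

The diffractive part is split further according to the size of $\rho$. Let $P_0=\sqrt{T/k_0}=\sqrt\lambda/T$ be the Fresnel width. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. The piece $S_\gamma^{P_0}$ is defined by inserting $\chi(\rho/P_0)$. The pieces $S_\gamma^P$ with $P=2P_0,4P_0,\dots$ are defined by inserting $\chi(\rho/P)-\chi(2\rho/P)$, and they vanish for $P>4T$. We claim that, for all $k\in[k_0,2k_0]$,
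\begin{equation}\label{eq:three}
S_\gamma^P\lesssim T,\qquad\sum_\gamma|S^P_\gamma|^2\lesssim\frac{T^3}{P},\qquad\sum_\gamma S_\gamma^P\lesssim\frac{T^2}{P}.
\end{equation}
For $P=P_0$, Eq.~(\ref{eq:bdd}) gives $S_\gamma^{P_0}\lesssim k_0P_0^2=T$. The other two bounds follow because $TP_0\lesssim1$.

For $P>P_0$ put $U=P^2/T$ and let $e$ be a unit vector. We call $f(t,\gamma)$ a plank function if it has bounded support and bounded derivatives of every order in the variables
\[
t/T,\qquad(t-e\cdot\gamma)/U,\qquad e^\perp\!\cdot\gamma/P,
\]
with bounds that do not depend on $T$, $P$ and $e$. Choose $\eta=1/T+1/U$ and $\zeta=-e/U$, so that $\delta^2\ge2/P^2$. Then $e^{\eta t+\zeta\cdot\gamma}f$ is again a plank function, and its Fourier transform has bounded $L^1$ norm. Inserting this Fourier integral turns the following sum into a superposition of values of $Q$. Equation~(\ref{eq:Q}) gives
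\begin{equation}\label{eq:plank}
\sum_\gamma e^{i\theta\cdot\gamma}\int f(t,\gamma)e^{ikt}\mu_\gamma(t)\,dt\lesssim P^2
\end{equation}
for all real $k$ and $\theta$. By Parseval's identity in $\theta$, the $\ell^2$ norm of the terms is also $O(P^2)$.

The weight $f_P=\psi(t/T)[\chi(\rho/P)-\chi(2\rho/P)]$ is a sum of $O(T/P)$ plank functions with bounded overlap. For $P\ge T/4$ it is a plank function itself. For smaller $P$, use a smooth partition of the directions of $\gamma$ into sectors of opening $P/T$, and note that
\[
\rho^2=2t(t-e\cdot\gamma)-(t-e\cdot\gamma)^2-(e^\perp\!\cdot\gamma)^2 .
\]
With $\mathcal D=(i/k)\partial_t$ and any integer $J$ we have
\begin{equation}
\frac{kf_P}{\rho}e^{ikt}=\partial_t\left(f_1e^{ikt}\right)+f_2e^{ikt},\qquad f_1=-i\sum_{j<J}\mathcal D^j\frac{f_P}{\rho},\quad f_2=k\,\mathcal D^J\frac{f_P}{\rho}.
\end{equation}
Each $\mathcal D$ gains a factor $1/(kU)\sim(P_0/P)^2$. After an integration by parts, the first term contributes $-\int(tf_1/\rho)e^{ikt}\mu_\gamma\,dt$ to $S^P_\gamma$. The function $tf_1/\rho$ is $T/P^2$ times a sum of $O(T/P)$ plank functions. By Eq.~(\ref{eq:plank}), each sector has sum and $\ell^2$ norm $O(T)$, and the three bounds follow for this term.

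For the second term we use Eq.~(\ref{eq:bdd}). The derivatives of $e^{ikt}$ cost only a fixed power of $kU$, so for large $J$ the contribution to $S_\gamma^P$ is $O(TP_0/P)$. Since there are $O(T^2)$ vectors $\gamma$ and $TP_0\lesssim1$, it satisfies the three bounds as well. This proves Eq.~(\ref{eq:three}).

\subsection{Off-diagonal terms}

For $P\le\sqrt T$, a $k$ derivative of $e^{-ik|\gamma|}S_\gamma^P$ inserts a factor $i(t-|\gamma|)$ or $1/k$. Both are $O(U)$, so the $j$th derivative is $O(TU^j)$. For the periodic-orbit part each derivative gains $1/k_0$. Let $\varepsilon'>0$ be small. By repeated integration by parts in $k$, the average of a product of two pieces decays faster than any power of $k_0$ as soon as $\big||\gamma|-|\gamma'|\big|\ge T^{\varepsilon'}U$, with $U$ the larger of their two scales. We distinguish three ranges.

(i) For $P>\sqrt T$, the last bound in Eq.~(\ref{eq:three}) gives a total of $O(T^{3/2})$. This is negligible.

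(ii) For $T^{-1/4}<P\le\sqrt T$, we use the classical estimate $\#\{|\gamma|\le t\}=\pi t^2/(4A)+O(t^{2/3})$~\cite{Hux96}. It shows that each $\gamma$ is correlated with $O(T^{2/3}+T^{\varepsilon'}P^2)$ vectors $\gamma'$. Therefore
\begin{equation}
\Big\langle\Big|\sum_\gamma S_\gamma^P\Big|^2\Big\rangle\lesssim\left(T^{2/3}+T^{\varepsilon'}P^2\right)\frac{T^3}{P}\lesssim T^{47/12}.
\end{equation}
The sum over the $O(\log T)$ values of $P$ is negligible.

(iii) Let $S_\gamma^{\rm near}$ be the sum of $S_\gamma^{\rm po}$ and the pieces with $P\le T^{-1/4}$. It is $O(\sqrt{k_0/T}\log k_0)$. As for rectangles~\cite{BL94}, the arithmetic of the aspect ratio now enters. Two vectors $(2am_1,2bn_1)$ and $(2am_2,2bn_2)$ are correlated only if their lengths differ by at most $T^{-3/2+\varepsilon'}$, which implies
\[
\frac{a^2}{b^2}(m_1^2-m_2^2)+(n_1^2-n_2^2)\lesssim T^{-1/3}.
\]
For large $T$, either both brackets vanish or neither does. In the second case, Eq.~(\ref{eq:dio}) shows that the admissible values of the first bracket are at least a constant times $T^{1/(3g)}$ apart. Each of them fixes the second bracket. By the divisor bound there are $O(T^{2-1/(3g)+\varepsilon'})$ such pairs of vectors, and their contribution is $o(k_0T)$.

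Only the four mirror images of each $\gamma$ remain correlated, and they have the same $S_\gamma$. The $O(T)$ vectors on the axes can be neglected. Thus
\begin{equation}\label{eq:diag}
\mathcal K=\Big\langle\frac1{AkT}\sum_\gamma|S_\gamma^{\rm near}|^2\Big\rangle+o(1).
\end{equation}

Now fix a power of two $L$ and drop the pieces with $P>LP_0$. By Eq.~(\ref{eq:three}) their $\ell^2$ norm is $O(\sqrt{k_0T/L})$. In the remaining pieces we may put $t=|\gamma|+\rho^2/(2|\gamma|)$ in the phase and $t=|\gamma|$ elsewhere; Eq.~(\ref{eq:bdd}) controls the error. With $s=i|\gamma|/(2k)$ this gives
\begin{gather}
S_\gamma^{\rm po}+\sum_{P\le LP_0}S^P_\gamma=\frac{2Ak\sqrt{\pi s}}{\pi|\gamma|}e^{ik|\gamma|}\left\{\psi(|\gamma|/T)\left[M_\gamma(0)+D^L_\gamma\right]+o(1)\right\},\\
D_\gamma^L=\frac1{\sqrt{\pi s}}\int_0^\infty\chi\Big(\frac{\rho}{LP_0}\Big)e^{-\rho^2/4s}\left[I_\gamma(\rho)-M_\gamma(0)\right]d\rho\label{eq:D}
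\end{gather}
for $|\gamma|\ge T/2$, while shorter vectors are negligible. Inserting this into Eq.~(\ref{eq:diag}), we arrive at
\begin{equation}\label{eq:KL}
\mathcal K=\lla|M_\gamma(0)+D_\gamma^L|^2\rra+O(L^{-1/2})+o(1),\qquad\lla f\rra=\Big\langle\frac{2A}{\pi T}\sum_\gamma\frac{|\psi(|\gamma|/T)|^2}{|\gamma|}f\Big\rangle .
\end{equation}
The double average has total weight $1+o(1)$. The first two bounds in Eq.~(\ref{eq:three}) become
\begin{equation}\label{eq:Dbd}
D_\gamma^1\lesssim\sqrt\lambda,\qquad\lla|D_\gamma^L-D_\gamma^{L/2}|^2\rra\lesssim\min\big(\lambda,\sqrt\lambda/L\big)+o(1).
\end{equation}
Comparison of Eqs.~(\ref{eq:D}) and~(\ref{eq:MI}) shows that the amplitude of the class $\gamma$ is its mean Brownian sign, continued to imaginary time.

\section{The scaling function}
\label{sec:scal}

\subsection{Flux configurations}

By symmetry we may take $\gamma=r\gamma_0$ with $\gamma_0=(2am,2bn)$, where $m,n>0$ are coprime and $r$ is the repetition number. Complete $\gamma_0$ to a basis of $\Lambda$ by $\gamma_1=(2am',2bn')$, with $mn'-m'n=1$ and $0\le m'<m$. Measure lengths along $\gamma$ in units of $|\gamma|$ and across $\gamma$ in units of $w=4A/|\gamma|$. The basis then becomes
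\begin{equation}
\gamma_0\to(1/r,0),\qquad\gamma_1\to(u/r,r),\qquad u=\frac{m'}{m}+O(m^{-2}).
\end{equation}
The flux lines form two copies of this lattice. Their relative shift is $(0,2bh)=\xi_0\gamma_0+\xi_1\gamma_1$, with $\xi=h(-m',m)$ modulo $1$. The configuration seen from the orbit is thus described by $\Omega_\gamma=(r,u,\xi)$.

As $T\to\infty$, the variables $|\gamma|/T$, $r$, $u$ and $\xi$ become independent, with the following distributions. The repetition number has probability $6/(\pi^2r^2)$, and $u$ is uniform in $[0,1]$. The shift $\xi$ is uniform on $\mathbb R^2/\mathbb Z^2$ if $q=\infty$, and on the points of exact order $q$ otherwise. Results of this type are known from the Lorentz gas~\cite{MS10}, and we include the short proof.

The law of $r$ is elementary, so we fix $r$ and apply Weyl's criterion. Write $\mathrm e(z)=e^{2\pi iz}$, and let $m^*$ be the inverse of $m'$ modulo $m$. For smooth weights $f_1,f_2$ with compact support in $(0,\infty)$ and integers $j_1,j_2,j_3$, we have to evaluate
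\[
\sum_mf_1(m/T)\sum_{\substack{0\le m'<m\\ \gcd(m',m)=1}}\mathrm e\Big(j_1hm+j_2hm'+j_3\frac{m'}m\Big)\sum_{n\equiv-m^*\ (m)}f_2(n/T).
\]
We apply Poisson summation to the sum over $n$. For a frequency $j\ne0$, expand the phase that is linear in $m'$ into additive characters modulo $m$. The coefficients have $\ell^1$ norm $O(\log m)$, and the resulting Kloosterman sums are $O(m^{1/2+\varepsilon'}|j|^{1/2})$ by Weil's bound~\cite{IK04}. These frequencies contribute $o(T^2)$.

The frequency $j=0$ leaves a sum over all coprime pairs $(m',m)$, with a weight that depends only on $(m',m)/T$. The integral of this weight vanishes unless $j_3=0$. By M\"obius inversion, $h(m',m)$ modulo $1$ has the stated distribution among coprime pairs in any dilated region. This proves the claim. We write $\E$ for the average over the limiting law of $\Omega$.

\subsection{The limit}

Put $s=w^2\sigma$. In the new units, the Brownian bridge has longitudinal fluctuations of order $w/|\gamma|\to0$. It converges to the graph $(x,B(x))$, $0\le x\le1$, of a one-dimensional bridge of variance $2\sigma x(1-x)$, shifted by a vector that is uniform in a lattice cell. The sign of a path flips when the path is moved across a flux line. This rule fixes the signs of all paths up to a common factor $\pm1$, which drops out of Eq.~(\ref{eq:KL}). Let $\sM(\sigma)$ be the mean sign of the graph in the configuration $\Omega$.

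Almost surely the graph avoids the flux lines, and its sign is then stable under small perturbations. Hence, after adjusting the common factor, $M_\gamma(w^2\sigma)\to\sM(\sigma)$ for every $\sigma>0$ whenever $|\gamma|\to\infty$ and $\Omega_\gamma\to\Omega$.

By Eq.~(\ref{eq:bdd}), the even distributions $I_\gamma(w|z|)$ form a bounded set. By Eq.~(\ref{eq:MI}), their integrals against Gaussians converge. Since Gaussians span a dense set of even Schwartz functions, the distributions converge to a limit $\sI(z)$, and
\begin{equation}\label{eq:sM}
\sM(\sigma)=\frac1{\sqrt{\pi\sigma}}\int_0^\infty e^{-z^2/4\sigma}\,\sI(z)\,dz .
\end{equation}
The bound~(\ref{eq:bdd}) also gives $M_\gamma(0)\to\sM(0)$, and it shows that
\begin{equation}\label{eq:sbdd}
\big[\sI(\epsilon z)-\sM(0)\big]/\epsilon,\qquad0<\epsilon\le1,
\end{equation}
is a bounded set of tempered distributions, uniformly in $\Omega$. Equation~(\ref{eq:sM}) continues $\sM$ to $\re\sigma>0$, with boundary values on the imaginary axis in the sense of distributions. The time $s=i|\gamma|/(2k)$ in Eq.~(\ref{eq:D}) corresponds to
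\begin{equation}
\sigma=i\kappa,\qquad\kappa=\frac{|\gamma|^3}{32A^2k}=\frac\pi8X .
\end{equation}

Let $\lambda$ tend to a positive limit. For fixed $L$, the amplitudes $D^L_\gamma$ are bounded. Along with $\Omega_\gamma$, $|\gamma|/T$ and $k/k_0$, they converge to the same expression $\sD^L$ built from $\sI$. By the previous subsection, the double averages in Eqs.~(\ref{eq:KL}) and~(\ref{eq:Dbd}) converge to the corresponding averages $\overline{\E(\cdots)}$.

Equation~(\ref{eq:Dbd}) then shows that $\sD^L$ converges in mean square as $L\to\infty$. As a distribution in $k$ it converges to $\sM(i\kappa)-\sM(0)$, because averaging $e^{iz^2/4\kappa}$ over $k$ gives a Schwartz function of $z$. The boundary value $\sM(i\kappa)$ is therefore locally square integrable in $\kappa$ and square integrable in $\Omega$. This allows us to define the locally integrable function
\begin{equation}\label{eq:F}
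F_q(X)=\E\,\big|\sM(i\pi X/8)\big|^2 ,
\end{equation}
which depends on the billiard only through $q$. Letting $L\to\infty$ in Eq.~(\ref{eq:KL}) gives $\mathcal K-\overline{F_q}\to0$. Summing the square roots of the bounds~(\ref{eq:Dbd}) over $L$, we also get
\begin{equation}\label{eq:sq}
\overline{\E\,|\sM(i\kappa)-\sM(0)|^2}\lesssim\lambda\log^2(2+1/\lambda).
\end{equation}

If instead $\lambda\to0$, then $D_\gamma^L\to0$ for each $L$. Equation~(\ref{eq:KL}) gives $\mathcal K\to\E\,\sM(0)^2$, and by Eq.~(\ref{eq:sq}) $\overline{F_q}$ has the same limit. Every sequence in the range~(\ref{eq:range}) has a subsequence of one of these two kinds. This proves our first main result: under condition~(\ref{eq:dio}), and for every barrier length,
\begin{equation}\label{eq:main1}
\mathcal K(k_0,T)=\overline{F_q(N\tau^3)}+o(1)\qquad(k_0\to\infty),
\end{equation}
uniformly for $k_0^\varepsilon\le T\le(\lambda_1k_0)^{1/3}$.

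\subsection{Small arguments}

Take $0\le\xi_1<1$. In each transverse period $r$, the flux lines form two rows at the heights $0$ and $r\xi_1$. Each row has $r$ equally spaced points per unit length. For $\xi_1=0$ they merge into one row of $2r$ points. The sign of a straight orbit flips across a row with an odd number of points. Hence $\sM(0)^2=1$ for even $r$, which has probability $1/4$, and $\sM(0)^2=(1-2\xi_1)^2$ for odd $r$.

For $q=\infty$ the mean of $(1-2\xi_1)^2$ is $1/3$. Its sum over the $d^2$ points $\xi$ of order dividing $d$ is $d^2/3+2/3$. M\"obius inversion removes the constant term for every $q\ge2$, so the mean is again $1/3$. We recover the periodic-orbit value of Refs.~\cite{W02,G02},
\begin{equation}
\E\,\sM(0)^2=\tfrac14+\tfrac34\cdot\tfrac13=\tfrac12 .
\end{equation}

Next we expand $\sM(\sigma)$ for small real $\sigma$ and fixed $\Omega$. Up to an exponentially small probability, the bridge meets at most one row. Suppose that this row has $n$ points, that the bridge starts at the height $y$ above it, and that it takes the values $B_1,\dots,B_n$ at these points. Its sign is then $\pm\prod_j\sgn(y+B_j)$.

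For odd $n$, the mean deviation from $\sgn y$ integrates to zero over $y$, by the symmetry $(y,B)\to(-y,-B)$. For even $n$, the product equals $-1$ exactly when $-y$ lies in the first, third, \dots, $(n-1)$th gap between the ordered values $B_j$. The mean total length of these gaps is $\ell\sqrt\sigma$ with some $\ell>0$. Therefore
\begin{equation}\label{eq:beta}
\sM(\sigma)=\sM(0)-\beta\sqrt\sigma+o(\sqrt\sigma),\qquad\sM(0)\beta=\frac2r\sum\ell ,
\end{equation}
where the sum runs over the rows with even $n$ in one period.

For equally spaced points, $\ell$ follows from a standard formula of fluctuation theory~\cite{Kac54,Wen60,Port63}. If $Z_0=0,Z_1,\dots,Z_{n-1}$ is a walk with exchangeable increments, the $j$th gap between its ordered values has the mean
\[
\frac{\text{mean of }\max(Z_j,0)}{j}+\frac{\text{mean of }\max(-Z_{n-j},0)}{n-j}.
\]
Here $Z_j$ is a centered Gaussian variable of variance $2\sigma j(n-j)/n^2$. The $j$th gap thus has the mean $\sqrt{\sigma/[\pi j(n-j)]}$, and
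\begin{equation}\label{eq:ell}
\ell=\frac{\Sigma_n}{\sqrt\pi},\qquad\Sigma_n=\sum_{\substack{0<j<n\\ j\ {\rm odd}}}\frac1{\sqrt{j(n-j)}} .
\end{equation}
Sums of this form were found for the boundary of a single family in Ref.~\cite{BPS00}.

We now pass to imaginary $\sigma$. By Eq.~(\ref{eq:beta}), the Gaussian integrals of the bounded family~(\ref{eq:sbdd}) converge as $\epsilon\to0$. The family therefore converges, and its limit is $-\tfrac12\sqrt\pi\beta|z|$. Since $\kappa/\lambda$ has a fixed smooth distribution with compact support in $(0,\infty)$, the function
\[
\mathcal W(z)=\overline{(i\pi\kappa/\lambda)^{-1/2}e^{iz^2\lambda/4\kappa}}
\]
is an even Schwartz function that does not depend on $\lambda$. Consequently, as $\lambda\to0$,
\begin{equation}
\overline{\sM(i\kappa)}-\sM(0)=\int_0^\infty\mathcal W(z)\big[\sI(\sqrt\lambda z)-\sM(0)\big]dz=-\beta\,\overline{\sqrt{i\kappa}}+o(\sqrt\lambda).
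\end{equation}
By Eq.~(\ref{eq:sbdd}) this expression is $O(\sqrt\lambda)$ uniformly in $\Omega$, so we may average it by dominated convergence. Expand the square in Eq.~(\ref{eq:F}) around $\sM(0)$. The quadratic term is $o(\sqrt\lambda)$ by Eq.~(\ref{eq:sq}), and $2\re\sqrt{i\kappa}=\sqrt{\pi X}/2$. This yields our second main result,
\begin{equation}\label{eq:main2}
\overline{F_q}=\frac12-c_q\,\overline{\sqrt{N\tau^3}}+o(\sqrt\lambda)\quad(\lambda\to0),\qquad c_q=\frac{\sqrt\pi}2\,\E\,[\sM(0)\beta].
\end{equation}
By Eq.~(\ref{eq:beta}), $c_q>0$ for every $q$. For small fixed $\lambda$, the limit of $\mathcal K$ is thus strictly less than $1/2$.

The constants for the two kinds of barrier studied in Ref.~\cite{W02} can be expressed through
\begin{equation}
\mathcal Z=\sum_{n\ {\rm even}}\frac{\Sigma_n}{n^3}=\sum_{\substack{i,j\ge1\\ {\rm odd}}}\frac1{\sqrt{ij}\,(i+j)^3}\approx0.155 .
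\end{equation}
For irrational $h$ there are two separate rows, and only even $r$ contribute. For $h=1/2$ the same holds with probability $2/3$. With probability $1/3$ we have $\xi=(1/2,0)$, which gives one row of $2r$ equally spaced points. Equations~(\ref{eq:beta}) and~(\ref{eq:ell}) lead to
\begin{equation}\label{eq:c}
c_\infty=\frac{12}{\pi^2}\mathcal Z\approx0.19,\qquad c_2=\frac23c_\infty+\frac2{\pi^2}\sum_{r\ge1}\frac{\Sigma_{2r}}{r^3}=\frac{24}{\pi^2}\mathcal Z\approx0.38 .
\end{equation}

\section{Conclusion}
\label{sec:conc}

We have determined the smoothed form factor of the even states of an individual barrier billiard for $N^{-1/2+\varepsilon}\le\tau\lesssim N^{-1/3}$. It is given by a function of $N\tau^3$ that does not depend on the aspect ratio and is the same for all irrational $l/b$. For $N\tau^3\to0$, the SP value $1/2$ is exact for every barrier length. For small fixed $N\tau^3$, periodic orbits interfere with the diffractive orbits on the boundaries of their families, and the form factor stays below $1/2$ in the semiclassical limit. Unlike the leading term, this correction distinguishes the Veech billiard $l=b/2$ from the irrational ones.

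At the $400\,000$th level, $N\tau^3=1$ corresponds to $\tau\approx0.014$. The deficits reported in Refs.~\cite{W02,GW03} have the sign of our correction. We do not attempt a quantitative comparison, since Eq.~(\ref{eq:main2}) holds only for small $N\tau^3$.

Our estimates do not reach $N\tau^3\to\infty$, and so they do not cover the limit in which $N\to\infty$ is taken at fixed $\tau$. The conjecture of Ref.~\cite{BGS01} and the diagonal calculation of Ref.~\cite{B22b} suggest that $F_q$ returns to $1/2$ at infinity. Equation~(\ref{eq:F}) turns this into a question about a single Brownian bridge in a random lattice of flux lines.

\end{document}
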